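\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{porism}[theorem]{Porism}

\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\injdim}{\operatorname{inj.\!dim}}
\newcommand{\projdim}{\operatorname{proj.\!dim}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathsf{R}\mathrm{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{Rigidity of Ext via minimal injective resolutions}
\author{Claude}
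\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Christensen, Ferraro, and Thompson showed that a complex $M$ over a
  commutative noetherian ring $R$ has injective dimension less than
  $n$ if $\Ext_R^n(k(\fp),M)$ vanishes for all residue fields $k(\fp)$
  in a single degree $n \geqslant \dim R + \sup\hh^*(M)$. We give a
  half-page proof that uses only a minimal semi-injective resolution
  and Grothendieck's vanishing theorem. A separate elementary argument
  yields their rigidity theorem for a single residue field.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $R$ be a commutative noetherian ring, and for a prime ideal $\fp$
let $k(\fp)$ be the field of fractions of $R/\fp$. Christensen and
Iyengar \cite[Theorem~1.1]{CI} proved that an $R$-complex $M$ has
injective dimension less than $n$ when $\Ext^i_R(k(\fp),M)$ vanishes
for all $\fp$ and all $i \geqslant n$. Together with Marley
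\cite{CIM}, they showed that one sufficiently high degree is enough;
for a module, any degree $n \geqslant 2\dim R$ will do. Christensen,
Ferraro, and Thompson \cite[Theorem~3.1]{CFT} then removed the
factor~$2$. In Section~\ref{sec:id} we give a direct proof of their
result:

\begin{theorem*}
  Let $M$ be a complex over a commutative noetherian ring $R$, and let
  $n$ be an integer with $n \geqslant \dim R + \sup\hh^*(M)$. If
  $\Ext^n_R(k(\fp),M)$ vanishes for every prime ideal $\fp$, then
  $\injdim_R M < n$.
\end{theorem*}

The proof in \cite{CFT} has three layers. The criterion from \cite{CI}
reduces the theorem to a rigidity statement at each prime. The local
rigidity theorem \cite[Proposition~3.2]{CIM} reduces that statement to
a bound on the local cohomology of $\RHom_R(R_\fp,M)$. The bound, in
turn, comes from Greenlees--May duality, the compatibility of derived
completion with colocalization, and the theory of minimal
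semi-flat-cotorsion replacements due to Nakamura and
Thompson~\cite{NT}. This is the only earlier proof known to us. (The
monograph \cite{CFH} treats the surrounding theory, but we have not
been able to consult its text.)

The proof given here needs none of the three layers. It rests on two
standard facts, \ref{res} and \ref{van} below, and a form of each is
already used in the earlier proof. The idea is to take a minimal
semi-injective resolution $I$ of $M$ and choose an ideal $\fp$ that is
maximal among the annihilators of nonzero elements of $I$ of degree at
least~$n$. In those degrees $\fp$ behaves like a maximal ideal: the
differential of $\Hom_R(k(\fp),I)$ vanishes. The hypothesis then says
that $I^n$ has no $\fp$-torsion, so the next degree in which $I$ does
have $\fp$-torsion carries nonzero local cohomology. That degree is
too high for Grothendieck's vanishing theorem.

The ingredients have precedents. For a maximal ideal $\m$, the
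vanishing of the differential of $\Hom_R(R/\m,I)$ goes back to
Bass~\cite{Bass}, and it is combined with local cohomology in
\cite[Lemma~3.1 and Proposition~3.2]{CIM}. The proof in \cite{CI} also
starts from a maximal counterexample, chosen among the ideals $\fa$
with $\Ext_R^{i}(R/\fa,M) \ne 0$ for some $i \geqslant n$. What we add
is the observation that, if the prime is read off from the resolution,
then the argument for maximal ideals applies to $I$ itself, with no
localization or colocalization.

The proof in \cite{CFT} also gives rigidity of $\Ext_R^*(k(\fp),M)$
for each individual prime. Our proof of the theorem does not pass
through that statement, so for completeness we derive it by classical
means in Section~\ref{sec:Ext}. Nothing from that section is used in
Section~\ref{sec:id}.
\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
Throughout, $R$ is commutative and noetherian. Complexes are graded
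cohomologically and may be unbounded; we set
$\sup\hh^*(M) = \sup\{i \mid \hh^i(M) \ne 0\}$. For an ideal $\fa$ and
a module $N$, the submodule of elements killed by a power of $\fa$ is
written $\Gamma_\fa N$.

\begin{chunk}
  \label{res}
  Every $R$-complex $M$ has a \emph{minimal semi-injective
  resolution}. This is a quasi-isomorphism $M \to I$ such that each
  module $I^i$ is injective, $\Hom_R(-,I)$ preserves
  quasi-isomorphisms, and each module of cycles
  \begin{equation*}
    Z^i = \Ker(\partial\colon I^i \to I^{i+1})
  \end{equation*}
  is essential in $I^i$. The last condition says that \emph{every
  nonzero submodule of $I^i$ contains a nonzero cycle.} See
  \cite[Theorem~4.5]{Sp} and \cite[Proposition~B.2]{Kr}, or the
  summary in \cite[Section~2]{ChI}. By definition, for a module $L$
  and an ideal $\fa$ one has
  \begin{equation*}
    \Ext^i_R(L,M) = \hh^i(\Hom_R(L,I)) \quad\text{and}\quad
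    \hh^i_\fa(M) = \hh^i(\Gamma_\fa I)\,,
  \end{equation*}
  and $\injdim_R M < n$ holds if $I^i = 0$ for all $i \geqslant n$.
\end{chunk}

\begin{chunk}
  \label{van}
  Grothendieck's vanishing theorem \cite[Theorem~6.1.2]{BS} states
  that for every ideal $\fa$ and every $R$-module $N$ one has
  $\hh^j_\fa(N) = 0$ for $j > \dim\Supp_R N$, and hence for
  $j > \dim R$.

  Let $M \to I$ be as in \ref{res} and assume that $s = \sup\hh^*(M)$
  is finite. The complex $I^s \to I^{s+1} \to \cdots$ is an injective
  resolution of the module $Z^s$, so
  $\hh^j_\fa(M) \cong \hh^{j-s}_\fa(Z^s)$ for $j > s$. Therefore,
  \begin{equation*}
    \hh^j_\fa(M) = 0 \quad\text{for}\quad j > \dim R + \sup\hh^*(M)\,.
  \end{equation*}
\end{chunk}

\section{Injective dimension}
\label{sec:id}
\noindent
We now prove \cite[Theorem~3.1]{CFT} from \ref{res} and \ref{van}
alone.

\begin{theorem}
  \label{thm:main}
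  Let $M$ be an $R$-complex and $n$ an integer with
  $n \geqslant \dim R + \sup\hh^*(M)$. If $\Ext^n_R(k(\fp),M)$
  vanishes for every prime ideal $\fp$, then $\injdim_R M < n$.
\end{theorem}

\begin{proof}
  We may assume that $M$ is not acyclic, and then $\dim R$ and
  $\sup\hh^*(M)$ are finite. Let $M \to I$ be a minimal semi-injective
  resolution, and suppose that $I^i \ne 0$ for some $i \geqslant n$.
  Choose $\fp$ maximal among the annihilators of nonzero elements of
  the modules $I^i$ with $i \geqslant n$. It is a prime ideal: if
  $\fp$ is the annihilator of such an element $z$, and $ab \in \fp$
  with $b \notin \fp$, then $\fp + (a)$ kills $bz \ne 0$, so
  $a \in \fp$.

  We claim that every homomorphism $f\colon k(\fp) \to I^i$ with
  $i \geqslant n-1$ satisfies $\partial f = 0$. If $f$ is nonzero,
  then its image contains a nonzero cycle $f(u)$. Given
  $v \in k(\fp)$, write $v/u$ as a fraction to get $bv = au$ with
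  $a \in R$ and $b \in R\setminus\fp$. Now
  $b\,\partial f(v) = a\,\partial f(u) = 0$, so the element
  $\partial f(v)$ of $I^{i+1}$ is killed by $\fp + (b)$. By maximality
  of $\fp$ it is zero, as claimed.

  Thus the differentials into and out of $\Hom_R(k(\fp),I^n)$ are
  zero, and
  \begin{equation*}
    \Hom_R(k(\fp),I^n) = \Ext^n_R(k(\fp),M) = 0\,.
  \end{equation*}
  As $I^n$ is injective, every homomorphism $R/\fp \to I^n$ extends to
  $k(\fp)$ and is therefore zero. That is, $\fp$ kills no nonzero
  element of $I^n$, so $\Gamma_\fp I^n = 0$.

  By the choice of $\fp$ there is a least integer $j \geqslant n$ with
  $\Gamma_\fp I^j \ne 0$. We have just seen that $j > n$, so
  $\Gamma_\fp I^{j-1} = 0$. Since $Z^j$ is essential in $I^j$, this
  gives
  \begin{equation*}
    \hh^j_\fp(M) = Z^j \cap \Gamma_\fp I^j \ne 0\,.
  \end{equation*}
  As $j > n \geqslant \dim R + \sup\hh^*(M)$, this contradicts
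  \ref{van}.
\end{proof}

The bound on $n$ served only to obtain the final contradiction. The
proof therefore gives a little more, also over rings of infinite Krull
dimension.

\begin{porism}
  Let $M$ be an $R$-complex and $n$ an integer such that
  $\Ext^n_R(k(\fp),M) = 0$ for every prime ideal $\fp$. If
  $\hh^j_\fp(M) = 0$ for all $j > n$ and all primes $\fp$, then
  $\injdim_R M < n$. In particular, the conclusion holds if $M$ is a
  module and $n \geqslant \dim\Supp_R M$.
\end{porism}

\begin{remark}
  The criterion \cite[Theorem~1.1]{CI} drops out as well. Let $n$ be
  any integer and assume that $\Ext^i_R(k(\fp),M) = 0$ for all
  $i \geqslant n$ and all $\fp$. If $I$ is nonzero in some degree
  $i \geqslant n$, choose $\fp$ as above. The third paragraph of the
  proof now applies in every degree $i \geqslant n$ and yields
  $\Gamma_\fp I^i = 0$, contrary to the choice of~$\fp$.
\end{remark}

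\section{Rigidity of Ext}
\label{sec:Ext}
\noindent
This supplementary section recovers \cite[Porism~3.2]{CFT}, where
vanishing is assumed at just one prime. Both of the lemmas that
prepare for it start with the same reduction.

\begin{chunk}
  \label{red}
  Let $N$ be a module killed by a proper ideal $\fa$. There are primes
  $\fq_1,\dots,\fq_r$ containing $\fa$ whose product lies in $\fa$, so
  each factor of the filtration
  \begin{equation*}
    N \supseteq \fq_1N \supseteq \fq_1\fq_2N \supseteq \cdots
    \supseteq \fq_1\cdots\fq_rN = 0
  \end{equation*}
  is killed by a prime containing $\fa$. If $N$ is killed by a prime
  $\fq$ and $S$ is a multiplicative subset of $R$, then
  \begin{equation*}
    \Ext^i_R(S^{-1}R,N) \cong \Ext^i_{R/\fq}(S^{-1}(R/\fq),N)\,.
  \end{equation*}
  Indeed, $S^{-1}R$ is flat, so $R/\fq\otimes_R-$ takes a projective
  resolution of it to a projective resolution of $S^{-1}(R/\fq)$ over
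  $R/\fq$.
\end{chunk}

The first lemma is a special case of the bound on the projective
dimension of flat modules due to Jensen \cite{Je} and Raynaud and
Gruson \cite{RG}. This case needs only Auslander's lemma
\cite[Proposition~3]{Au}: the union of a continuous well-ordered chain
of modules, starting at $0$, has projective dimension at most $d$ if
all the successive quotients do.

\begin{lemma}
  \label{lem:pd}
  Let $d \geqslant 0$ be an integer. If $\dim R \leqslant d$, then
  $\projdim_R S^{-1}R \leqslant d$ for every multiplicative subset $S$
  of $R$.
\end{lemma}

\begin{proof}
  We use induction on $d$, for all rings at once. The assertion is
  that $\Ext^{i}_R(S^{-1}R,-)$ vanishes on modules for $i > d$, so by
  \ref{red} we may assume that $R$ is a domain. The cases $0 \in S$
  and $d = 0$ are then trivial; assume $0 \notin S$ and $d > 0$.

  Well-order $S$ and invert its elements one at a time, taking unions
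  at limit ordinals. This gives a continuous chain from $R$ to
  $S^{-1}R$ with steps $B \subseteq B[1/x]$, where $B$ is a
  localization of $R$ and $x \in S$. Refine each step to
  \begin{equation*}
    B \subseteq x^{-1}B \subseteq x^{-2}B \subseteq \cdots\,.
  \end{equation*}
  The successive quotients are isomorphic to $B/xB$, which is a
  localization of $R/(x)$. As $\dim R/(x) \leqslant d-1$, change of
  rings and the induction hypothesis yield
  \begin{equation*}
    \projdim_R B/xB \leqslant 1 + \projdim_{R/(x)} B/xB \leqslant d\,.
  \end{equation*}
  The chain starts at the free module $R$, so Auslander's lemma
  applies.
\end{proof}

Fix a prime ideal $\fp$, and for an $R$-module $N$ set
\begin{equation*}
  T^i(N) = \varinjlim_t \Ext^i_R(R_\fp/\fp^tR_\fp,N)\,.
\end{equation*}
The functors $T^i$ are $R$-linear, they turn short exact sequences
into long exact sequences, and their values are $\fp$-torsion
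$R_\fp$-modules. If $E$ is an injective resolution of $N$, then
adjunction gives $T^i(N) \cong \hh^i(\Gamma_\fp\Hom_R(R_\fp,E))$. The
case $\fa = 0$ of the next lemma is thus, for modules, the bound
obtained in \cite{CFT} from flat--cotorsion theory. Our argument
follows the usual inductive pattern for Grothendieck's vanishing
theorem.

\begin{lemma}
  \label{lem:T}
  Let $d \geqslant 0$ be an integer and $N$ a module killed by an
  ideal $\fa$ with $\dim R/\fa \leqslant d$. Then $T^i(N) = 0$ for all
  $i > d$.
\end{lemma}

\begin{proof}
  We use induction on $d$. By \ref{red} we may assume that $\fa$ is
  prime. Fix $i > d$.

  If $\fa \not\subseteq \fp$, then an element of $\fa\setminus\fp$
  acts on $T^i(N)$ both as zero and bijectively, so $T^i(N) = 0$.

  If $\fa \subsetneq \fp$, which forces $d > 0$, choose
  $x \in \fp\setminus\fa$. The modules $(0:_Nx)$ and $N/xN$ are killed
  by $\fa + (x)$, and $\dim R/(\fa+(x)) \leqslant d-1$. By induction,
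  $T^i(0:_Nx)$ and $T^{i-1}(N/xN)$ vanish. Hence the maps
  $T^i(N) \to T^i(xN) \to T^i(N)$ induced by
  $N \xrightarrow{x} xN \subseteq N$ are injective. Their composite is
  multiplication by $x$ on the $\fp$-torsion module $T^i(N)$, so that
  module is zero.

  If $\fa = \fp$, let $E$ be an injective resolution of $N$ and set
  $J = \Hom_R(R_\fp,E)$. As $R_\fp$ is flat, $J$ is a complex of
  injective $R$-modules, and it is zero in negative degrees. Its
  cohomology $\Ext^*_R(R_\fp,N)$ is killed by $\fp$. A $\fp$-torsion
  module has no higher local cohomology with respect to $\fp$, see
  \cite[Corollary~2.1.7]{BS}, so the spectral sequence
  $\hh^a_\fp(\hh^b(J)) \Rightarrow \hh^{a+b}(\Gamma_\fp J)$ collapses.
  Together with \ref{red} this gives
  \begin{equation*}
    T^i(N) \cong \Ext^i_R(R_\fp,N) \cong \Ext^i_{R/\fp}(k(\fp),N)\,,
  \end{equation*}
  and the last module is zero by Lemma~\ref{lem:pd} applied to
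  $R/\fp$.
\end{proof}

\begin{theorem}
  Let $M$ be an $R$-complex, $\fp$ a prime ideal, and $n$ an integer
  with $n \geqslant \dim R + \sup\hh^*(M)$. If $\Ext^n_R(k(\fp),M)$
  vanishes, then so does $\Ext^i_R(k(\fp),M)$ for every
  $i \geqslant n$.
\end{theorem}

\begin{proof}
  It suffices to treat $i = n+1$. We may assume that $M$ is not
  acyclic, so $\dim R$ and $s = \sup\hh^*(M)$ are finite. As in
  \ref{van}, there is an isomorphism
  $\Ext^{n+1}_R(-,M) \cong \Ext^{n+1-s}_R(-,Z^s)$ of functors on
  $R$-modules.

  Induction on length shows that $\Ext^n_R(L,M) = 0$ for every
  $R_\fp$-module $L$ of finite length. Taking
  $L = \fp R_\fp/\fp^tR_\fp$, we see that the natural map
  \begin{equation*}
    \Ext^{n+1}_R(k(\fp),M) \longrightarrow
    \Ext^{n+1}_R(R_\fp/\fp^tR_\fp,M)
  \end{equation*}
  is injective for every $t \geqslant 1$. Hence
  $\Ext^{n+1}_R(k(\fp),M)$ embeds in the direct limit
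  $T^{n+1-s}(Z^s)$. As $n+1-s > \dim R$, that module is zero by
  Lemma~\ref{lem:T} with $\fa = 0$.
\end{proof}

\end{document}
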